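# Point scatterers on a flat three-torus are quantum ergodic exactly when the torus is rational

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yesha proved quantum ergodicity for the new eigenfunctions of one point scatterer on the cubic three-torus. We decide the question for every flat three-torus, every finite set of scatterers and every self-adjoint extension, without Diophantine assumptions. Quantum ergodicity holds if and only if the torus is rational. In all cases almost every new eigenfunction equidistributes in position. On an irrational torus, after discarding an arbitrarily small proportion of the eigenfunctions, every quantum limit is purely singular in momentum. This last statement rests on a general localization inequality for finite-rank perturbations.

## 1. Introduction

### 1.1 Setting

Let $\mathcal L\subset\mathbb R^3$ be a lattice and $\mathbb T=\mathbb R^3/2\pi\mathcal L^*$, with Haar probability measure $dx$. The functions $e_\xi(x)=e^{i\xi\cdot x}$, $\xi\in\mathcal L$, form an orthonormal eigenbasis of $A=-\Delta$. Let $\Sigma=\{|\xi|^2:\xi\in\mathcal L\}$. For $n\in\Sigma$ we call $\{\xi\in\mathcal L:|\xi|^2=n\}$ a *shell*, and write $\Pi_n$ for the corresponding spectral projection. Put
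$$\rho=\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}\{\xi\cdot\eta:\xi,\eta\in\mathcal L\}\in\{1,\dots,6\}.$$
The torus is *rational* if $\rho=1$.

Let $S=\{x_1,\dots,x_N\}\subset\mathbb T$ consist of $N\ge1$ distinct points. A Hamiltonian with point scatterers at $S$ is any self-adjoint extension $H$ of $-\Delta|_{C_c^\infty(\mathbb T\setminus S)}$. Laplace eigenfunctions vanishing on $S$ remain eigenfunctions of $H$. Their orthogonal complement is
$$\mathcal V=\bigoplus_{n\in\Sigma}V_n,\qquad V_n=\operatorname{span}\{\Pi_n\delta_{x_1},\dots,\Pi_n\delta_{x_N}\}.$$
The eigenfunctions of $H$ in $\mathcal V$ are called *new*. Let $(\psi_j)_{j\ge1}$ be any orthonormal basis of $\mathcal V$ with $H\psi_j=\lambda_j\psi_j$ and $\lambda_1\le\lambda_2\le\cdots$. For $N=1$ and $H\ne A$ these are, up to phases, the normalized Green's functions $g_\lambda$ of [Y15].

Write $\omega_\xi=\xi/|\xi|$, and let $\omega_0$ be any fixed unit vector. Let $d\omega$ be the uniform probability measure on $S^2$. As in [Y15], an observable $a\in C^\infty(\mathbb T\times S^2)$ is quantized by
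$$\operatorname{Op}(a)f(x)=\sum_{\xi\in\mathcal L}a(x,\omega_\xi)\hat f(\xi)e_\xi(x).$$
A *quantum limit* is a subsequential limit of the functionals $a\mapsto\langle\operatorname{Op}(a)\psi_j,\psi_j\rangle$. *Quantum ergodicity* means convergence to $dx\,d\omega$ along a set of indices of density one. The momentum distribution of $\psi_j$ is the probability measure
$$\nu_j=\sum_{\xi}|\hat\psi_j(\xi)|^2\delta_{\omega_\xi}.$$

### 1.2 Previous results

For $\mathcal L=\mathbb Z^3$ and $N=1$, Yesha proved quantum ergodicity [Y15], using the theorems of Duke and Siegel. He also proved that all new eigenfunctions equidistribute in position [Y13], including at small scales [Y19]. Kurlberg and Rosenzweig [KR] found sparse subsequences that scar in momentum, so "density one" cannot be dropped in phase space.

For one scatterer on a rectangular three-torus with $\rho=3$, Yesha [Y13] proved position equidistribution along a density-one subsequence, under a Diophantine condition. Griffin [G] proved momentum localization for a positive proportion of the Bloch modes of a periodic array of scatterers with Diophantine quasi-momentum.

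For one scatterer in dimension two, position equidistribution is due to Rudnick and Ueberschär [RU], and quantum ergodicity on the square torus to Kurlberg and Ueberschär [KU14]. Momentum localization was obtained conditionally by Keating, Marklof and Winn [KMW], and for Diophantine rectangular tori in [KU17].

For two scatterers with Diophantine difference, Yesha [Y18] proved position equidistribution on two-tori, and noted an extension to the three-tori of [Y13]. He pointed out that the method fails for three or more scatterers, and that phase-space equidistribution and scarring for several scatterers need new arguments. For arbitrary $N$, Verdasco [V] recently proved that quantum limits are invariant under the geodesic flow, on a class of manifolds that includes flat tori.

To our knowledge, quantum ergodicity had not been decided for any three-torus with $N\ge2$, nor for any irrational three-torus.

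### 1.3 New results

**Theorem 1.** *Let $\mathcal L$, $S$, $H$ and $(\psi_j)$ be arbitrary as above.*

*(a) If $\rho=1$, there is a set of indices of density one along which, for every observable $a$,*
$$\langle\operatorname{Op}(a)\psi_j,\psi_j\rangle\to\iint a\,dx\,d\omega .$$

*(b) For every $\rho$, there is a set of indices of density one along which, for every observable $a$,*
$$\langle\operatorname{Op}(a)\psi_j,\psi_j\rangle-\iint a\,dx\,d\nu_j\to0 .$$
*In particular $|\psi_j|^2dx\to dx$ along this set.*

*(c) If $\rho\ge2$ and $\varepsilon>0$, there is a set of indices of lower density at least $1-\varepsilon$ along which every quantum limit has the form $dx\otimes\nu$, with $\nu$ carried by countably many spherical conics. If $\rho\ge3$, the set can be chosen so that every such $\nu$ is purely atomic.*

A spherical conic here is a level set on $S^2$ of a quadratic form that is not a multiple of $|\xi|^2$. It has area zero. A set of upper density greater than $\varepsilon$ meets the set in (c) infinitely often, so we obtain the following.

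**Corollary.** *Quantum ergodicity holds if and only if the torus is rational. On an irrational torus, no subsequence of positive upper density equidistributes in phase space.*

Part (a) follows from a statement that is uniform over all extensions, and so also covers energy-dependent coupling. Let
$$\mathcal G_\lambda=\{\psi\in\mathcal V:(-\Delta-\lambda)\psi\in\operatorname{span}(\delta_{x_1},\dots,\delta_{x_N})\}.$$
For $\lambda\notin\Sigma$ this is the span of the $N$ Green's functions $(\Delta+\lambda)^{-1}\delta_{x_i}$.

**Theorem 2.** *Let $\rho=1$, and rescale $\mathcal L$ so that its inner products are integers. There is a set $\mathcal E\subset\mathbb N$ of density zero, depending only on $\mathcal L$ and $S$, such that for every observable $a$,*
$$\sup_{\psi\in\mathcal G_\lambda,\ \|\psi\|=1}\Big|\langle\operatorname{Op}(a)\psi,\psi\rangle-\iint a\,dx\,d\omega\Big|\to0\qquad(\lambda\to\infty,\ \lfloor\lambda\rfloor\notin\mathcal E).$$

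The case $\mathcal L=\mathbb Z^3$, $N=1$ contains both main theorems of [Y15]. In that case Yesha's proof also gives a power saving for the exceptional set; we claim no rate in our generality.

The main tool for irrational tori is the following inequality. It assumes nothing about spectral gaps or the size of the perturbation.

**Theorem 3.** *Let $A,H$ be any self-adjoint operators on a Hilbert space whose resolvents differ by an operator of rank at most $N$ at every nonreal point. Let $(\psi_j)$ be orthonormal eigenvectors of $H$. Given $t_0<\dots<t_M$, divide $\mathbb R$ into the cells*
$$(-\infty,t_0),\ [t_0,t_1),\ \dots,\ [t_{M-1},t_M),\ [t_M,\infty).$$
*Then for each $j$ there is a union $U_j$ of at most three cells such that*
$$\sum_j\|\psi_j-\mathbf 1_{U_j}(A)\psi_j\|^2\le4NM .$$

For example, let $A,H$ be Hermitian matrices with $\operatorname{rank}(H-A)\le N$. On average over an eigenbasis, an eigenvector of $H$ has all but $4N/K$ of its mass in $3K$ eigenspaces of $A$, whatever the size of the matrices.

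## 2. Preliminaries

Implied constants may depend on $\mathcal L$, $S$ and other fixed data. We write $e(t)=e^{2\pi it}$, $\overline Y=\int Y\,d\omega$ for the mean of a function on $S^2$, and $D(X)=\#(\Sigma\cap[0,X])$.

The ball of radius $R\ge1$ contains $cR^3+O(R^2)$ lattice points. Of these, $O(R)$ lie on any line and $O(R^2)$ on any plane. Also $O(R^2)$ lie in a fixed slab, or in the zero set of a fixed nonzero polynomial.

**Lemma 2.1.** *The space $\mathcal V$ reduces $A$ and $H$, and:*

1. *the resolvents of $A$ and $H$ differ by rank at most $N$, so $H$ has compact resolvent;*
2. *for every bounded interval $I$, the numbers $\#\{j:\lambda_j\in I\}$ and $\sum_{n\in I\cap\Sigma}\dim V_n$ differ by at most $N$;*
3. *$\psi_j\in\mathcal G_{\lambda_j}$.*

*Proof.* It is standard (see [V, §2]) that the closure of $-\Delta|_{C_c^\infty(\mathbb T\setminus S)}$ is the restriction $A_0$ of $A$ to $\mathcal D_0=\{f\in\operatorname{Dom}A:f|_S=0\}$, and has deficiency indices $(N,N)$. Thus $\mathcal D_0$ has codimension $N$ in both $\operatorname{Dom}A$ and $\operatorname{Dom}H$. The space $\mathcal V^\perp$ has an orthonormal basis of eigenvectors of $A_0$, so it reduces both operators.

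The resolvents at $z$ agree on $\operatorname{Ran}(A_0-z)$, which has codimension $N$. This proves (1).

For (2) we may assume $I=[c-r,c+r]$. Let $E\subset\mathcal V$ be the spectral subspace for $I$ of one of the two operators. For $f\in E\cap\mathcal D_0$ we have $\|(A-c)f\|=\|(H-c)f\|\le r\|f\|$. Hence the spectral projection for $I$ of the other operator is injective on $E\cap\mathcal D_0$, which has codimension at most $N$ in $E$.

Finally, the functional $f\mapsto\langle(A-\lambda_j)f,\psi_j\rangle$ on $\operatorname{Dom}A$ vanishes on $\mathcal D_0$. It is therefore a combination of evaluations at points of $S$, which is (3). ∎

Since $1\le\dim V_n\le N$, at most $N$ of the $\lambda_j$ are negative, and each value is repeated at most $2N$ times. Consequently
$$J\ge D(\lambda_J)-3N.\tag{2.1}$$

**Observables.** If $a=\sum_\zeta a_\zeta(\omega)e_\zeta(x)$, then $\|\operatorname{Op}(a)\|$ and $\|a\|_\infty$ are at most $\sum_\zeta\|a_\zeta\|_\infty$. In this last norm every smooth $a$ is a limit of finite combinations of functions $e_\zeta(x)Y(\omega)$, with $Y$ in a basis of spherical harmonics. So it suffices to study the countably many quantities
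$$\mathcal M_{\zeta,Y}(\psi)=\langle\operatorname{Op}(e_\zeta Y)\psi,\psi\rangle=\sum_\xi Y(\omega_\xi)\hat\psi(\xi)\overline{\hat\psi(\xi+\zeta)}.$$
If $\psi'$ is obtained from a unit vector $\psi$ by deleting Fourier coefficients, then
$$|\mathcal M_{\zeta,Y}(\psi)-\mathcal M_{\zeta,Y}(\psi')|\le2\|Y\|_\infty\|\psi-\psi'\|.\tag{2.2}$$
For $\zeta\neq0$ we follow [RU, Y13]: after truncation in energy, only frequencies in a slab contribute.

**Density.** Call a sequence $u(n)$ *null* if $\{n:|u(n)|>\eta\}$ has density zero for every $\eta>0$. Call it *tight* if the upper density of $\{n:|u(n)|>C\}$ tends to zero as $C\to\infty$. Both properties are preserved by shifts, finite sums and finite maxima. A tight sequence times a null sequence is null. By the usual diagonal argument, countably many null sequences tend to zero along a common set of density one.

## 3. Localization under finite-rank perturbations

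In this section $A,H,\psi_j$ are as in Theorem 3, $H\psi_j=\lambda_j\psi_j$, and $\mu_j$ is the spectral measure of $\psi_j$ for $A$.

For $\operatorname{Im}z>0$ let $f_z(t)=(t-z)/(t-\bar z)$. The Cayley transforms $f_z(A)$ and $f_z(H)$ are unitary, and their difference has rank at most $N$. Its squared Hilbert–Schmidt norm is therefore at most $4N$. Hence
$$\sum_j\int|f_z(t)-f_z(\lambda_j)|^2\,d\mu_j(t)=\sum_j\|(f_z(A)-f_z(H))\psi_j\|^2\le4N.\tag{3.1}$$

*Proof of Theorem 3.* For $1\le i\le M$ put $z_i=t_{i-1}+(t_i-t_{i-1})e(1/6)$, the apex of the equilateral triangle over $[t_{i-1},t_i]$. Let $f_i=f_{z_i}$. Then
$$f_i(\infty)=1,\qquad f_i(t_{i-1})=e(1/3),\qquad f_i(t_i)=e(2/3).$$
So $f_i$ maps $(-\infty,t_{i-1})$, $[t_{i-1},t_i)$ and $[t_i,\infty)$ onto three disjoint arcs of the unit circle, each of length $2\pi/3$. A point of one arc has angular distance at least $\pi/3$, hence Euclidean distance at least $1$, from the whole of at least one of the other two arcs.

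For $\lambda\in\mathbb R$ define
$$\Omega(\lambda)=\{t\in\mathbb R:|f_i(t)-f_i(\lambda)|<1\text{ for all }i\}.$$
Suppose $s<s'$ lie in two different cells, both strictly to the right of the cell of $\lambda$. The cell of $s$ is then bounded, say $[t_{i-1},t_i)$, and $f_i(\lambda),f_i(s),f_i(s')$ lie in three different arcs. So $s$ and $s'$ cannot both belong to $\Omega(\lambda)$. The same argument applies on the left. Thus $\Omega(\lambda)$ meets at most three cells.

Let $U_j$ be the union of the cells that meet $\Omega(\lambda_j)$. For $t\notin U_j$ we have $\sum_i|f_i(t)-f_i(\lambda_j)|^2\ge1$. Summing (3.1) over $z_1,\dots,z_M$ gives $\sum_j\mu_j(\mathbb R\setminus U_j)\le4NM$. ∎

**Lemma 3.1.** *For every interval $I$ of length $L>0$,*
$$\sum_{\lambda_j\in I}\mu_j\{t:|t-\lambda_j|\ge L\}\le8N.$$

*Proof.* Take $z$ above the midpoint of $I$, with $\operatorname{Im}z=L/2$. If $\lambda\in I$ and $|t-\lambda|\ge L$, then $|\lambda-z|\le L/\sqrt2$ and $|t-z|\le(1+1/\sqrt2)|t-\lambda|$. Hence
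$$|f_z(t)-f_z(\lambda)|=\frac{L|t-\lambda|}{|t-z||\lambda-z|}\ge\frac2{1+\sqrt2}>\frac1{\sqrt2}.$$
Now apply (3.1). ∎

## 4. Irrational tori

Assume $\rho\ge2$. We prove parts (b) and (c) of Theorem 1 in this case.

### 4.1 The shells

In a basis of $\mathcal L$, write the Gram matrix as $\sum_{i=1}^\rho\alpha_iG_i$. Here the $\alpha_i$ are linearly independent over $\mathbb Q$, and the $G_i$ are rational and symmetric. The $G_i$ are linearly independent over $\mathbb Q$, since otherwise the entries of the Gram matrix would span a space of dimension less than $\rho$. Being rational, they are also independent over $\mathbb R$.

The quadratic form of each $G_i$ is constant on every shell. Taking real combinations, we obtain a $\rho$-dimensional space $W$ of symmetric operators on $\mathbb R^3$, containing the identity, such that
$$\xi\mapsto B\xi\cdot\xi\ \text{ is constant on every shell, for all }B\in W.\tag{4.1}$$

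Call a set $\mathcal B\subset\Sigma$ *thin* if $\#(\mathcal B\cap[0,X])\ll X$ for $X\ge1$.

**Lemma 4.1.** *We have $D(X)\gg X^{9/8}$. If $\rho\ge3$, all shells outside a thin set have at most eight points.*

*Proof.* Fix a nonscalar $B\in W$ and put $R=\sqrt X$. We count pairs $\xi,\eta\in\mathcal L$ with $|\xi|=|\eta|\le R$. The vectors $u=\xi-\eta$ and $v=\xi+\eta$ determine the pair, have length at most $2R$, and satisfy $u\cdot v=Bu\cdot v=0$.

There are $O(R^3)$ pairs with $u=0$ or $v=0$. There are also $O(R^3)$ pairs in which both $u$ and $v$ are eigenvectors of $B$. Indeed, either one of them lies in a one-dimensional eigenspace and the other in the orthogonal plane, or they are orthogonal vectors in a two-dimensional eigenspace.

By symmetry it remains to count pairs in which $u,v\ne0$ and $u$ is not an eigenvector. Then $v$ lies on the line $\{u,Bu\}^\perp$. Let $v_0$ be a primitive lattice vector on this line.

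- If $|v_0|>R^{1/4}$, each of the $O(R^3)$ choices of $u$ allows $O(R^{3/4})$ choices of $v$.
- If $|v_0|\le R^{1/4}$, there are $O(R^{3/4})$ choices of $v_0$, then $O(R)$ of $v$ and $O(R^2)$ of $u\perp v_0$.

The total is $O(R^{15/4})$. Cauchy–Schwarz gives $R^6\ll D(X)R^{15/4}$, which is the first claim.

Now let $\rho\ge3$. The traceless elements of $W$ form a space of dimension at least two. The determinant is an odd function on it, so it vanishes at some $B_1\ne0$. The eigenvalues $b_1,b_2,b_3$ of $B_1$ have the form $t,0,-t$ and so are distinct. Choose $B_2\in W$ linearly independent of the identity and $B_1$, and put
$$\Phi(\xi)=\det(\xi,B_1\xi,B_2\xi).$$

We claim $\Phi\not\equiv0$. In an orthonormal eigenbasis of $B_1$, the restriction of $\Phi$ to $\xi_3=0$ is $(b_2-b_1)\xi_1\xi_2(B_2\xi)_3$, and similarly on the other coordinate planes. So $\Phi\equiv0$ would force $B_2$ to be diagonal. But then linear independence makes $\Phi$ a nonzero multiple of $\xi_1\xi_2\xi_3$.

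The shells containing a zero of $\Phi$ therefore form a thin set. By (4.1), every other shell consists of nonsingular solutions of three quadratic equations in three variables. There are at most eight such solutions, by Bézout's theorem. ∎

### 4.2 Position

Here $\mu_j(\{n\})=\|\Pi_n\psi_j\|^2$. Let $J\to\infty$ and put $X=\lambda_J$. By (2.1), Lemma 4.1 and the lattice point count in a ball,
$$X=o(J),\qquad D(X+1)=D(X)+O(X)\le(1+o(1))J.\tag{4.2}$$

Applying Lemma 3.1 to unit intervals, and treating the at most $N$ negative eigenvalues trivially, we get
$$\sum_{j\le J}\mu_j\{t:|t-\lambda_j|\ge1\}\ll X.$$
Also $\sum_j\mu_j(\{n\})=\dim V_n\le N$ for each $n\in\Sigma$. Hence, for every thin set $\mathcal B$,
$$\sum_{j\le J}\mu_j\big(\mathcal B\cup\{t:|t-\lambda_j|\ge1\}\big)\ll X+\#(\mathcal B\cap[0,X+1])=o(J).\tag{4.3}$$

Fix $\zeta\in\mathcal L\setminus\{0\}$. The shells that meet the slab $\big|2\xi\cdot\zeta+|\zeta|^2\big|<2$ form a thin set $\mathcal B$. Let $\psi_j'$ be the sum of the $\Pi_n\psi_j$ over $n\notin\mathcal B$ with $|n-\lambda_j|<1$. No two frequencies of $\psi_j'$ differ by $\zeta$, so $\mathcal M_{\zeta,Y}(\psi_j')=0$. By (2.2) and (4.3), the sequence $\mathcal M_{\zeta,Y}(\psi_j)$ is null.

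Since $\mathcal M_{0,Y}(\psi_j)=\int Y\,d\nu_j$, Theorem 1(b) follows for $\rho\ge2$.

### 4.3 Momentum

Let $\vartheta_j(K)$ be the mass of $\mu_j$ outside its $K$ largest atoms.

**Proposition 4.2.** *For every integer $K\ge1$,*
$$\limsup_{J\to\infty}\frac1J\sum_{j\le J}\vartheta_j(3K)\le\frac{4N}K.$$

*Proof.* Write $\Sigma=\{0=n_0<n_1<\cdots\}$ and $X=\lambda_J$. Apply Theorem 3 with $t_i=n_{iK}$ and $M=\lceil D(X+1)/K\rceil$. Each bounded cell contains $K$ points of $\Sigma$, the left ray contains none, and $t_M>X+1$. So for $j\le J$,
$$\vartheta_j(3K)\le\mu_j(\mathbb R\setminus U_j)+\mu_j\{t:|t-\lambda_j|\ge1\}.$$
Sum over $j\le J$ and use (4.2) and (4.3). ∎

*Proof of Theorem 1(c).* For $i\ge1$ choose $K_i$ with $4Ni/K_i<\varepsilon2^{-i}$. The set $E_i=\{j:\vartheta_j(3K_i)>1/i\}$ has upper density less than $\varepsilon2^{-i}$. Delete finitely many of its elements to obtain $E_i'$ with $\#(E_i'\cap[1,J])\le\varepsilon2^{-i}J$ for all $J$.

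Let $\mathcal J$ be the density-one set from (b), with $\bigcup_iE_i'$ removed. It has lower density at least $1-\varepsilon$. For each $i$,
$$\vartheta_j(3K_i)\le1/i\quad\text{for all sufficiently large }j\in\mathcal J.\tag{4.4}$$
If $\rho\ge3$, use Lemma 4.1 and (4.3) to remove a further set of density zero, so that the mass of $\psi_j$ on shells with more than eight points tends to zero along $\mathcal J$. By (b), every quantum limit along $\mathcal J$ is $dx\otimes\nu$, where $\nu$ is a weak limit of the $\nu_j$.

We use the following fact. Suppose probability measures on a compact metric space converge weakly, and each gives mass at least $c-o(1)$ to some set of at most $K$ points. Then the limit gives mass at least $c$ to such a set. To see this, pass to a subsequence along which the points converge, and apply the portmanteau theorem to closed neighbourhoods of their limits.

Fix a nonscalar $B\in W$ and let $h(\omega)=B\omega\cdot\omega$. By (4.1), $h$ is constant on the directions of each shell. By (4.4) and the fact just stated, the push-forward $h_*\nu$ gives mass at least $1-1/i$ to a finite set, for every $i$. So $\nu$ is carried by countably many level sets of $h$.

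If $\rho\ge3$, then $\nu_j$ itself gives mass at least $1-1/i-o(1)$ to a set of at most $24K_i$ points. So $\nu$ is purely atomic. ∎

**Remark (dimension two).** On any irrational flat two-torus, (4.1) shows that each shell has at most four points, so $D(X)\asymp X$. Run the proof of Proposition 4.2 with $M=\lceil D(2X)/K\rceil$, using Lemma 3.1 for $I=[0,X]$. This gives the bound $O(N/K)$. As above, all limits of the $\nu_j$ along a set of lower density at least $1-\varepsilon$ are purely atomic. Thus for a fixed extension, the failure of quantum ergodicity proved in [KU17] needs no Diophantine condition and holds for any number of scatterers.

## 5. Lattice points on almost all shells of a rational lattice

From now on $\rho=1$, and $\mathcal L$ is scaled to have integer inner products. Scaling does not affect Theorem 1. Choose a basis and identify $\xi\in\mathcal L$ with its coordinate vector $k\in\mathbb Z^3$. Then $|\xi|^2=Q(k)=k^TGk$, with $G$ integral and positive definite. We write $\omega_u$ for the direction of the vector with coordinates $u\in\mathbb R^3$.

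Fix an integer $q\ge1$. For $b\in\mathbb Z^3$, $y\in\mathbb R^3$ and $Y\in C^\infty(S^2)$, put
$$T(n;b,y,Y)=\sum_{\substack{Q(k)=n\\k\equiv b\ (q)}}e(k\cdot y)Y(\omega_k),\qquad r_b(n)=T(n;b,0,1).$$
Mean squares of sums of this kind have been studied before; see Marklof [M] and the work of Bleher and Bourgain cited there. We need arbitrary $y$, congruence conditions and angular weights together, so we give a direct proof by the classical circle method.

For $\alpha\in\mathbb Q/\mathbb Z$, the function $\mathbf 1_{k\equiv b\,(q)}\,e(k\cdot y+\alpha Q(k))$ is a finite linear combination of characters of $\mathbb Z^3$. Let $g(\alpha)$ be the coefficient of the trivial character. It vanishes if $y\notin\mathbb Q^3$. With $\kappa=2\pi/\sqrt{\det G}$, define the periodic function
$$\mathfrak S_\ell(n)=\kappa\,\overline Y\sum_{\alpha\in\frac1{\ell!}\mathbb Z/\mathbb Z}g(\alpha)e(-\alpha n).$$

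**Lemma 5.1.** *With an implied constant independent of $\ell$,*
$$\limsup_{X\to\infty}\frac1X\sum_{1\le n\le X}\Big|\frac{T(n;b,y,Y)}{\sqrt n}-\mathfrak S_\ell(n)\Big|^2\ll\frac1\ell.$$
*In particular, $T(n;b,y,Y)/\sqrt n$ is null if $y\notin\mathbb Q^3$ or $\overline Y=0$.*

*Proof.* Fix a real $\phi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$. Put $R=\sqrt X$ and $w(u)=\phi(Q(u))Q(u)^{-1/2}Y(\omega_u)$, a smooth compactly supported function on $\mathbb R^3$. Define
$$F(\theta)=\sum_n\phi(n/X)\frac{T(n;b,y,Y)}{\sqrt n}e(n\theta)=\frac1R\sum_{k\equiv b\ (q)}w(k/R)\,e(\theta Q(k)+k\cdot y),$$
$$F_0(\theta)=\sum_n\phi(n/X)\mathfrak S_\ell(n)e(n\theta).$$

*Step 1: Weyl's bound.* By Dirichlet's theorem, $\theta=a/c+\beta$ with $(a,c)=1$, $1\le c\le R$ and $|\beta|\le1/(cR)$. We claim that
$$|F(\theta)|\ll X\,c^{-3/2}(1+X|\beta|)^{-3/2}.\tag{5.1}$$
Expanding the congruence condition in characters, it suffices to bound $\Theta=\sum_kw(k/R)e(\theta Q(k)+k\cdot y')$ uniformly in $y'$. Let $\|\cdot\|$ denote distance to the nearest integer. Squaring and applying Poisson summation in $k$ gives
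$$|\Theta|^2\le\sum_{|h|\ll R}\Big|\sum_kw\Big(\frac{k+h}R\Big)\overline{w\Big(\frac kR\Big)}e(2\theta k^TGh)\Big|\ll R^3\sum_{|h|\ll R}\prod_{i=1}^3\big(1+R\|\theta(2Gh)_i\|\big)^{-2}.$$
The map $h\mapsto2Gh$ is injective. So for some constant $C$,
$$|\Theta|^2\ll R^3\Big(\sum_{|m|\le CR}(1+R\|\theta m\|)^{-2}\Big)^3\ll R^3\Lambda^3,$$
where $\Lambda=\#\{|m|\le2CR:\|\theta m\|\le1/R\}$. The last step holds because, by taking differences, any arc of length $1/R$ contains $\theta m$ for at most $\Lambda$ values $|m|\le CR$.

An integer counted by $\Lambda$ satisfies $\|am/c\|\le(1+2C)/c$, so it lies in one of $O(1)$ classes modulo $c$. Each class contains $O(R/c)$ integers in the range. Within a class, $\theta m\equiv\text{const}+\beta m\pmod1$, and $\beta m$ moves through a bounded interval in steps of $c|\beta|\le1/R$. So for $\beta\ne0$ a class also contributes $O(1/(Rc|\beta|))$. Therefore $\Lambda\ll R/(c(1+X|\beta|))$, which gives (5.1).

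*Step 2: minor arcs.* Fix $K\ge1$. Let $\mathfrak M$ be the union of the arcs $\|\theta-\alpha\|\le K/X$ over $\alpha\in\frac1{\ell!}\mathbb Z/\mathbb Z$. Outside $\mathfrak M$ we have $c>\ell$ or $X|\beta|>K$. Summing the square of (5.1) over fractions $a/c$ gives
$$\int_{\mathfrak M^c}|F|^2\ll X\sum_{c>\ell}c^{-2}+XK^{-2}\sum_{c\le\ell}c^{-2}\ll X(\ell^{-1}+K^{-2}).$$
Also $\sum_n\phi(n/X)e(nt)\ll X(1+X\|t\|)^{-2}$, so $\int_{\mathfrak M^c}|F_0|^2\ll_\ell XK^{-3}$.

*Step 3: major arcs.* Keep $\ell$ and $K$ fixed and let $X\to\infty$. Apply Poisson summation to each character in the expansion defining $g(\alpha)$. Only the trivial character contributes a main term. Uniformly for $|\tau|\le K$,
$$X^{-1}F(\alpha+\tau/X)\to g(\alpha)\int_{\mathbb R^3}w(u)e(\tau Q(u))\,du=g(\alpha)\,\kappa\,\overline Y\int\phi(t)e(\tau t)\,dt,$$
where the equality uses polar coordinates. By Poisson summation in $n$, $X^{-1}F_0(\alpha+\tau/X)$ has the same uniform limit. Hence $\int_{\mathfrak M}|F-F_0|^2=o(X)$.

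By Parseval's identity, the mean square over $X<n\le2X$ has limit superior $O(1/\ell)+O_\ell(K^{-2})$. Let $K\to\infty$ and sum over dyadic intervals. ∎

The next lemma says that a residue class is rarely present on a shell with abnormally few points. It is what allows us to treat arbitrary combinations of Green's functions.

**Lemma 5.2.** *Fix $b$.*

1. *The upper density of $\{n:0<r_b(n)<\eta\sqrt n\}$ tends to zero as $\eta\to0$.*
2. *There is an infinite arithmetic progression on which $r_b(n)>0$ outside a set of density zero.*

*Proof.* For $k$ uniformly distributed modulo $m$, put
$$\sigma_m(n)=m\,\Pr\big[Q(b+qk)\equiv n\ (m)\big].$$
This function has mean $1$ in $n$, and is multiplicative in $m$ by the Chinese remainder theorem. For $y=0$ and $Y=1$ we have $\mathfrak S_\ell=\kappa q^{-3}\sigma_{\ell!}$. Let $\mathcal P$ be the set of primes dividing $2q\det G$.

*Primes $p\notin\mathcal P$.* A nondegenerate ternary form over $\mathbb F_p$ takes each value at no fewer than $p^2-p$ nonzero vectors. Hensel's lemma gives $\sigma_{p^h}\ge1-1/p\ge1/2$.

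For $p\nmid a$, the normalized Gauss sum $\mathbb E_k\,e(aQ(k)/p^i)$ has modulus $p^{-3i/2}$. By Parseval's identity,
$$\mathbb E_n(\sigma_{p^h}(n)-1)^2=\sum_{i=1}^h(p^i-p^{i-1})p^{-3i}\le p^{-2}.$$
Since $1/\sigma=2-\sigma+(\sigma-1)^2/\sigma$, the mean of $1/\sigma_{p^h}$ is at most $1+2p^{-2}$.

Let $\sigma_\ell^*$ be the part of $\sigma_{\ell!}$ coming from primes outside $\mathcal P$. Its factors have coprime periods, so uniformly in $\ell$,
$$\mathbb E_n\big[1/\sigma_\ell^*(n)\big]\le\prod_p(1+2p^{-2})\ll1.\tag{5.2}$$

*Primes $p\in\mathcal P$.* Choose $t\ge2$ at least as large as every exponent in the prime factorization of $q$. Let $v\ge1$ and $s=v+t$. Suppose $p^v\nmid n$ and $n'\equiv n\pmod{p^s}$. Then $n'/n\in1+p^{t+1}\mathbb Z_p$, so $n'=u^2n$ for some $u\in1+p^t\mathbb Z_p$.

Multiplication by $u$ preserves $b+q\mathbb Z_p^3$ and its Haar measure. Thus $\sigma_{p^h}(n')=\sigma_{p^h}(n)$. Averaging over $n'$ gives
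$$\sigma_{p^h}(n)=\sigma_{p^s}(n)\qquad(h\ge s,\ p^v\nmid n).$$
This value is either zero or at least $p^{-2s}$.

*Conclusion.* Consider the periodic set
$$\mathcal A_v=\{n\ge1:\ p^v\nmid n\text{ and }\sigma_{p^s}(n)>0\text{ for all }p\in\mathcal P\}.$$
There is $c_v>0$ such that $\mathfrak S_\ell\ge c_v\sigma_\ell^*$ on $\mathcal A_v$ for all large $\ell$. If $n\in\mathcal A_v$ and $r_b(n)<\eta\sqrt n$, then either $c_v\sigma^*_\ell(n)<2\eta$ or $|r_b(n)/\sqrt n-\mathfrak S_\ell(n)|>\eta$. By (5.2) and Lemma 5.1, such $n$ have upper density $O(\eta/c_v+1/(\ell\eta^2))$. Letting $\ell\to\infty$, we find that
$$\{n\in\mathcal A_v:r_b(n)<\eta\sqrt n\}\quad\text{has upper density }O(\eta/c_v).\tag{5.3}$$

An integer $n\geq1$ with $r_b(n)>0$ lies in $\mathcal A_v$ unless $p^v\mid n$ for some $p\in\mathcal P$. These exceptions have density at most $2^{-v}\#\mathcal P$. Letting $\eta\to0$ and then $v\to\infty$ proves (1).

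For large $v$, the set $\mathcal A_v$ contains a given nonzero value $Q(b+qk)$, and hence an arithmetic progression. Letting $\eta\to0$ in (5.3) proves (2). ∎

## 6. Rational tori

### 6.1 Vectors in a single space $V_n$

Write the character $\xi\mapsto\overline{e_\xi(x_i)}$ as $k\mapsto e(k\cdot y_i)$. The $y_i$ are distinct modulo $\mathbb Z^3$. Choose representatives $\gamma_s$ for their classes modulo $\mathbb Q^3$. Choose $q$ so that $q(y_i-\gamma_s)\in\mathbb Z^3$ whenever $y_i$ is in the class of $\gamma_s$. From now on $b$ ranges over $(\mathbb Z/q\mathbb Z)^3$.

For $d\in\mathbb C^N$, group terms by class:
$$P(k)=\sum_{i=1}^Nd_i\,e(k\cdot y_i)=\sum_sp_s(k)\,e(k\cdot\gamma_s).$$
Each $p_s$ is $q$-periodic. Put $w_b=\sum_s|p_s(b)|^2$. Orthogonality of characters modulo $q$ and Cauchy–Schwarz give
$$\sum_bw_b=q^3|d|^2,\qquad|P(k)|^2\le Nw_b\quad\text{for }k\equiv b\ (q).\tag{6.1}$$

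For $n\ge1$ define
$$Z(n)=\max_{b:\,r_b(n)>0}\frac{\sqrt n}{r_b(n)},\qquad\epsilon_Y(n)=\max_{b:\,r_b(n)>0}\ \sum_{s,s'}\Big|\frac{T(n;b,\gamma_s-\gamma_{s'},Y)}{r_b(n)}-\delta_{ss'}\overline Y\Big|,$$
with empty maxima equal to zero. By Lemma 5.2(1), $Z$ is tight.

Apply Lemma 5.1 with $y=\gamma_s-\gamma_{s'}\notin\mathbb Q^3$ when $s\ne s'$, and with $y=0$ and $Y-\overline Y$ when $s=s'$. It shows that $\epsilon_Y$ is at most $Z$ times a null sequence. So $\epsilon_Y$ is null. Neither $Z$ nor $\epsilon_Y$ depends on $d$.

Put $E_n(P)=\sum_br_b(n)w_b$. Expanding the square, and using $|p_s(b)p_{s'}(b)|\le w_b$, we obtain
$$\Big|\sum_{Q(k)=n}|P(k)|^2Y(\omega_k)-\overline Y E_n(P)\Big|\le\epsilon_Y(n)E_n(P).\tag{6.2}$$
Call $n$ *good* if $\epsilon_1(n)\le1/2$, where $1$ is the constant function. Good integers have density one, and for them
$$\sum_{Q(k)=n}|P(k)|^2\ge\tfrac12E_n(P)\qquad\text{for all }d\in\mathbb C^N.\tag{6.3}$$

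We set $V_n=\{0\}$ and $\Pi_n=0$ for $n\notin\Sigma$. The Fourier coefficients of any $v\in V_n$ are the values of some such $P$ on the shell. So (6.1)–(6.3) give, for good $n$ and every $v\in V_n$,
$$|\mathcal M_{0,Y}(v)|\le2\epsilon_Y(n)\|v\|^2\qquad\text{if }\overline Y=0,\tag{6.4}$$
$$\max_k|\hat v(k)|^2\le2NZ(n)\,n^{-1/2}\|v\|^2.\tag{6.5}$$

### 6.2 Truncation in energy

Let $\mathcal U_n$ be the set of unit vectors in $\bigcup_{n\le\lambda<n+1}\mathcal G_\lambda$.

**Lemma 6.1.** *For every $\eta>0$ there is an integer $L$ such that, for all $n$ outside a set of upper density at most $\eta$,*
$$\sum_{|m-n|>L}\|\Pi_m\psi\|^2\le\eta^2\qquad\text{for all }\psi\in\mathcal U_n.$$

*Proof.* Let $L_0$ be an integer at least as large as the modulus of the progression in Lemma 5.2(2), for every $b$. For a set of $n$ of density one, all integers $m\in[n,n+L_0]$ are good, and for each $b$ one of them has $r_b(m)>0$. Take such an $n$. Put $Z^*(n)=\max_{n\le m\le n+L_0}Z(m)$, which is a tight sequence.

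Let $\psi\in\mathcal G_\lambda$ be a unit vector, with $n\le\lambda<n+1$. Then $(Q(k)-\lambda)\hat\psi(k)=P(k)$ for some $d\in\mathbb C^N$. This holds even if $\lambda\in\Sigma$. By (6.3) and (6.1),
$$L_0^2\ge\sum_{m=n}^{n+L_0}\sum_{Q(k)=m}|P(k)|^2\ge\frac12\sum_bw_b\sum_{m=n}^{n+L_0}r_b(m)\ge\frac{\sqrt n\,|d|^2}{2Z^*(n)}.$$

We have $|P(k)|^2\le N|d|^2$, and $|m-\lambda|\ge|m-n|/2$ whenever $|m-n|\ge2$. So for $L\ge1$,
$$\sum_{|m-n|>L}\|\Pi_m\psi\|^2\le8NL_0^2Z^*(n)\tau_L(n),\qquad\tau_L(n)=\frac1{\sqrt n}\sum_{|m-n|>L}\frac{r(m)}{(m-n)^2},$$
where $r(m)=\sum_br_b(m)$. Since $\sum_{m\le X}r(m)\ll X^{3/2}$,
$$\sum_{X<n\le2X}\tau_L(n)\ll X^{-1/2}\Big(\frac1L\sum_{m\le4X}r(m)+X\sum_{m>4X}\frac{r(m)}{m^2}\Big)\ll\frac XL+1.$$
Thus the upper mean of $\tau_L$ is $O(1/L)$.

Choose $C$ so that $Z^*\le C$ outside a set of upper density $\eta/2$. By Markov's inequality we may then choose $L$ so that $8NL_0^2C\tau_L\le\eta^2$ outside a set of upper density $\eta/2$. ∎

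### 6.3 Proof of Theorem 2

Fix $(\zeta,Y)$ with $\zeta\ne0$ or $\overline Y=0$. By Section 2, it suffices to prove that
$$u(n)=\sup_{\psi\in\mathcal U_n}|\mathcal M_{\zeta,Y}(\psi)|$$
is null.

Given $\eta>0$, take $L$ from Lemma 6.1. After discarding a set of density zero, we may assume that all $m$ with $|m-n|\le L$ are good. For $\psi\in\mathcal U_n$ put $\psi'=\sum_{|m-n|\le L}\Pi_m\psi$, and recall that $\Pi_m\psi\in V_m$.

If $\zeta=0$, then (6.4) gives
$$|\mathcal M_{0,Y}(\psi')|\le2\max_{|m-n|\le L}\epsilon_Y(m),$$
and the right side is null.

If $\zeta\ne0$, only frequencies in the slab $\big|2\xi\cdot\zeta+|\zeta|^2\big|\le2L$ contribute to $\mathcal M_{\zeta,Y}(\psi')$. Let $s(m)$ be the number of lattice points of the slab on the shell $m$. Since $\sum_{m\le X}s(m)\ll X$, the sequence $s$ is tight. Cauchy–Schwarz and (6.5) give
$$|\mathcal M_{\zeta,Y}(\psi')|^2\le2N\|Y\|_\infty^2\max_{|m-n|\le L}\frac{Z(m)s(m)}{\sqrt m},$$
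and the right side is again null.

By (2.2) and Lemma 6.1, outside a set of upper density at most $\eta$, the quantity $u(n)$ is at most $2\|Y\|_\infty\eta$ plus a null sequence. As $\eta$ is arbitrary, $u$ is null. ∎

### 6.4 End of the proof of Theorem 1

By Lemma 2.1, $\psi_j\in\mathcal G_{\lambda_j}$, and each interval $[n,n+1)$ contains at most $2N$ of the $\lambda_j$. So the number of $j\le J$ with $\lfloor\lambda_j\rfloor\in\mathcal E$ is $o(\lambda_J)$.

Lemma 5.2(2) gives $D(X)\gg X$, and hence $J\gg\lambda_J$ by (2.1). The indices with $\lfloor\lambda_j\rfloor\notin\mathcal E$ therefore have density one, and Theorem 2 gives part (a).

Taking $a$ independent of $x$ shows that $\nu_j\to d\omega$ along the same set. This gives part (b) for $\rho=1$. The remaining assertions were proved in Section 4. ∎

## References

[G] J. Griffin, *On the phase-space distribution of Bloch eigenmodes for periodic point scatterers*, arXiv:1506.08710.

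[KMW] J. P. Keating, J. Marklof and B. Winn, *Localized eigenfunctions in Šeba billiards*, J. Math. Phys. 51 (2010).

[KR] P. Kurlberg and L. Rosenzweig, *Superscars for arithmetic toral point scatterers*, Comm. Math. Phys. 349 (2017); arXiv:1508.02978.

[KU14] P. Kurlberg and H. Ueberschär, *Quantum ergodicity for point scatterers on arithmetic tori*, Geom. Funct. Anal. 24 (2014); arXiv:1311.1396.

[KU17] P. Kurlberg and H. Ueberschär, *Superscars in the Šeba billiard*, J. Eur. Math. Soc. 19 (2017); arXiv:1409.6878.

[M] J. Marklof, *Mean square value of exponential sums related to the representation of integers as sums of squares*, Acta Arith. 117 (2005).

[RU] Z. Rudnick and H. Ueberschär, *Statistics of wave functions for a point scatterer on the torus*, Comm. Math. Phys. 316 (2012); arXiv:1109.4582.

[V] S. Verdasco, *High-energy eigenfunctions of point-perturbations of the Laplacian*, arXiv:2601.19705.

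[Y13] N. Yesha, *Eigenfunction statistics for a point scatterer on a three-dimensional torus*, Ann. Henri Poincaré 14 (2013), 1801–1836.

[Y15] N. Yesha, *Quantum ergodicity for a point scatterer on the three-dimensional torus*, Ann. Henri Poincaré 16 (2015), 1–14; arXiv:1305.5952.

[Y18] N. Yesha, *Uniform distribution of eigenstates on a torus with two point scatterers*, J. Spectr. Theory 8 (2018), 1509–1527.

[Y19] N. Yesha, *Small scale equidistribution for a point scatterer on the torus*, arXiv:1905.02413.
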